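# Chaotic time series: Lyapunov exponents from neighbour counts, with embedding dimension $m\ge d$

Claude

*Autonomous unpublished manuscript*

**Abstract**

A scalar time series from a chaotic system can be used to estimate the dimension $d$ of its invariant measure once the embedding dimension $m$ reaches $d$. The corresponding guarantee for Lyapunov exponents has required $m$ to exceed the dimension of the whole state space. This paper gives an estimator for which $m\ge d$ is enough. It counts the neighbours that separate no faster than a prescribed exponential rate. For every ergodic measure of a $C^2$ diffeomorphism and almost every measurement function, it recovers all non-zero exponents of positive partial dimension, together with these dimensions, and has no spurious exponents in the limit. For an SRB measure this includes every positive exponent with its multiplicity. An explicit number of data is shown to suffice. No mixing is assumed, and zero exponents are allowed.

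## 1 Introduction

The two main invariants of a chaotic system are its dimension and its Lyapunov exponents. When only one scalar quantity is measured, both are estimated from vectors of $m$ delayed measurements. Kugiumtzis, Lillekjendlie and Christophersen [1] reviewed this procedure and drew attention to three difficulties with the exponents: the choice of $m$, the spurious exponents that appear when $m$ is large, and the number of data required.

Embedding theory has since lowered the requirements on $m$ for most purposes. Takens' condition is $m>2\dim M$, where $M$ is the state space [2]. A one-to-one image of an attractor is obtained when $m$ exceeds twice its box dimension [3]. The dimension $d$ of an invariant measure is preserved for $m\ge d$ [4], and the reconstruction is one-to-one almost everywhere for $m>d$ [5].

The exponents have lagged behind. The best embedding result we know of is due to Śpiewak [6], who shows that they can be approximated from the derivative of the reconstructed map when $m>\dim M$. For $d<m\le\dim M$, the guarantees listed in the recent paper [7] concern injectivity and prediction only. This range is wide for a strongly dissipative system, and within it the reconstructed map need not have a derivative.

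On the statistical side, fitted Jacobi matrices produce spurious exponents [8]. Mera and Morán [9] proved convergence of the Jacobi method on a smooth manifold, under conditions on the measure which make local linear fits approach the tangent map. Ellner et al. [10] treated the largest exponent of randomly perturbed systems.

Here no derivative is estimated. As in the methods for the largest exponent in [11], [12], we follow neighbouring points in time. As in the correlation sum [13], we only count them. Among the neighbours at distance at most $r=e^{-an}$, the fraction lying within $re^{sn}$ after $n$ steps turns out to scale as $e^{-nF(s)}$, where

$$F(s)=\sum_{\lambda_k>0}\gamma_k\,\max(\lambda_k-s,\,0).\tag{1}$$

The $\gamma_k$ are the partial dimensions of Ledrappier and Young [14]. The corners of $F$ are therefore Lyapunov exponents, the changes of slope are partial dimensions, and $F(0)$ is the Kolmogorov entropy $K$. Our main result, Theorem 3, says that $F$ is estimated consistently from one scalar series when $m\ge d$, $a>\lambda_1$, and the number of data is at least $r^{-(d+K/a+\varepsilon)}$.

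Several earlier formulas are close to the scaling law (1). Thieullen [15] found an expression of this shape, with multiplicities in place of the $\gamma_k$, for the $\alpha$-entropy of volume-preserving maps. Dong and Qiao [16] computed the measure of Bowen balls of exponentially small radius for measures without zero exponents, which corresponds to $s=0$. Ben Ovadia [17] computed conditional measures of elongated sets inside unstable manifolds. A time series samples the full measure, so we need the law for that measure and for all $s$. We prove it for arbitrary ergodic measures.

Section 2 collects the background. Section 3 shows that false neighbours carry negligible information when $m\ge d$. Section 4 proves the scaling law, and Section 5 turns it into an estimator for finite data.

## 2 Background

Let $M\subset\mathbb R^D$ be a compact smooth manifold without boundary, $f$ a $C^2$ diffeomorphism of $M$, and $\mu$ an ergodic invariant probability measure. Distances are Euclidean, and $B(x,r)$ is a ball in $M$.

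### 2.1 Information

Write $\mathcal X(x)$ for the cell of a partition $\mathcal X$ containing $x$, and $\mathcal X_0^j=\bigvee_{i=0}^jf^{-i}\mathcal X$. Let $\eta$ be a measurable partition with conditional measures $\mu_x^\eta$. The **information** is $\iota(\mathcal X|\eta)(x)=-\log\mu^\eta_x(\mathcal X(x))$, and its integral is the entropy $H(\mathcal X|\eta)$. The **mutual information** is

$$I(\mathcal X;\zeta|\eta)=H(\mathcal X|\eta)-H(\mathcal X|\eta\vee\zeta).$$

We use four standard facts, for partitions $\mathcal X,\mathcal Y$ of finite entropy.

**(E1)** $I(\mathcal X;\zeta|\eta)$ is non-negative, does not decrease when $\mathcal X$ is refined, and is at most $I(\mathcal Y;\zeta|\eta)+H(\mathcal X|\mathcal Y\vee\eta)$.

**(E2)** $\|\iota(\mathcal X|\eta)-\iota(\mathcal X|\eta\vee\zeta)\|_1\le I(\mathcal X;\zeta|\eta)+2$. Indeed the difference $g$ satisfies $\int e^{-g}d\mu\le1$, so its negative part has integral at most 1.

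**(E3)** If the intersection of each atom of $\eta$ with a set $G$ meets at most $b$ cells of $\mathcal X$, then
$$H(\mathcal X|\eta)\le\log b+H(\{G,G^c\})+\mu(G^c)H_{\mu(\cdot|G^c)}(\mathcal X).$$
The last term is at most $\mu(G^c)\log\#\mathcal X$, and also at most $\int_{G^c}\iota(\mathcal X)\,d\mu$. In particular, if $b=1$ and $\mathcal X=f^{-j}\mathcal Y$ with $\mathcal Y$ fixed, the bound tends to 0 with $\mu(G^c)$, uniformly in $j$.

**(E4)** Let $\mathcal X$ be a rectangular grid in $\mathbb R^k$, and let $\hat{\mathcal X}(x)$ be the union of the cells at most $b$ steps from $\mathcal X(x)$ in each coordinate. Summing over cells gives, for any probability measure $\nu$,
$$\int\frac{\nu(\hat{\mathcal X}(x))}{\nu(\mathcal X(x))}\,d\nu\le(2b+1)^k.$$

Let $\mathcal P(t)$ be the partition of $M$ by dyadic cubes with side in $(e^{-t}/2,e^{-t}]$. These partitions are nested, and $\log\#\mathcal P(t)\le Dt+O(1)$. By (E4) and the Borel–Cantelli lemma, at almost every $x$ the cell $\mathcal P(t)(x)$ and a ball $B(x,Ce^{-t})$ containing it have the same measure up to a factor $e^{o(t)}$. The functions $\iota(\mathcal P(t)|\eta)/t$, $t\ge1$, are uniformly integrable, because $\mu\{\iota(\mathcal X|\eta)>\log\#\mathcal X+v\}\le e^{-v}$.

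### 2.2 Exponents and partial dimensions

Let $\lambda_1>\dots>\lambda_u>0$ be the distinct positive exponents. If there are none, put $u=0$ and $\lambda_1=0$. Let $W^k(x)$ be the unstable manifold belonging to $\lambda_1,\dots,\lambda_k$. Ledrappier and Young [14, Part II, §§7–9] construct measurable partitions $\xi_1,\dots,\xi_u$, each finer than the next, with the following properties.

* $f^{-1}\xi_k$ refines $\xi_k$. For almost every $x$, the atom $\xi_k(x)$ is a relatively compact neighbourhood of $x$ in $W^k(x)$.
* The conditional measures on $\xi_k$ have a constant pointwise dimension $\delta_k$. With $\delta_0=0$, the **partial dimension** $\gamma_k=\delta_k-\delta_{k-1}$ lies between 0 and the multiplicity of $\lambda_k$. It equals the multiplicity if $\mu$ is an SRB measure, that is, if its conditional measures on unstable manifolds are absolutely continuous.
* $K_k:=H(f^{-1}\xi_k|\xi_k)=\sum_{j\le k}\gamma_j\lambda_j$, and $K_u=K$.

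The remarks after (E4), applied to the conditional measures, give

$$\iota(\mathcal P(t)|\xi_k)/t\to\delta_k\quad\text{in }L^1.\tag{2}$$

On each atom of $\xi_k$, distance along $W^k$ is comparable to Euclidean distance. The unstable manifold theorem thus gives, for each $\varepsilon>0$, a finite measurable function $C_\varepsilon$ with

$$|f^{-j}x-f^{-j}z|\le C_\varepsilon(x)e^{-(\lambda_k-\varepsilon)j}|x-z|,\qquad z\in\xi_k(x),\ j\ge0.\tag{3}$$

Following Rokhlin [18], number the atoms of $f^{-1}\xi_k$ inside each atom of $\xi_k$ by decreasing conditional mass. Let $\mathcal B_k$ be the partition according to this number. The logarithm of the number has mean at most $K_k$, so $\mathcal B_k$ has finite entropy. Moreover

$$f^{-n}\xi_k=\xi_k\vee(\mathcal B_k)_0^{n-1}.\tag{4}$$

We also use **Lyapunov charts** [14, Part I, §2]. For each small $\varepsilon>0$ there is a measurable $\ell\ge1$ with $\ell(f^{\pm1}x)\le e^\varepsilon\ell(x)$, and for almost every $x$ a chart $\psi_x$ on $B(x,1/\ell(x))$. Chart vectors split as $v=(v^u,v^{cs})$, with norm $|v|=\max(|v^u|,|v^{cs}|)$. Whenever $v=\psi_xy-\psi_xz$ and $v'=\psi_{fx}fy-\psi_{fx}fz$ are defined,

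$$C_0^{-1}|y-z|\le|v|\le\ell(x)|y-z|,\qquad|v'-L_xv|\le\varepsilon|v|.\tag{5}$$

Here $C_0$ is a constant and $L_x=L^u_x\oplus L_x^{cs}$ is linear, with

$$\|L_x\|\le e^{\lambda_1+\varepsilon},\qquad\|(L^u_x)^{-1}\|\le e^{-\lambda_u+\varepsilon},\qquad\|L_x^{cs}\|\le e^\varepsilon.$$

In one step, chart differences grow by at most $e^{\lambda_1+2\varepsilon}$, and the chart radius shrinks by at most $e^{\varepsilon}$. So for $a>\lambda_1$ and small $\varepsilon$, an orbit starting within $Ce^{-an}$ of $x$ stays in the charts for $n$ steps when $n$ is large. It follows that for almost every $x$, all $C,\varepsilon>0$ and all large $n$,

$$\|Df^j(y)\|\le e^{(\lambda_1+\varepsilon)n}\qquad\text{if }0\le j\le n\text{ and }|y-x|\le Ce^{-an}.\tag{6}$$

## 3 Reconstruction of state space

### 3.1 Measure of dimension

Define the **dimension** $d$ as the smallest $c\ge0$ such that, for almost every $x$ and every $\varepsilon>0$,

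$$\mu B(x,r')\le r^{-\varepsilon}(r'/r)^c\,\mu B(x,r)\qquad\text{for all small }r\text{ and all }r'\ge r.\tag{7}$$

If $\mu$ is exact dimensional, meaning that $\log\mu B(x,r)/\log r$ has an almost everywhere constant limit, then $d$ is that limit. It is then the usual information dimension. This covers every $\mu$ without zero exponents [19].

In all cases $d\le\dim M$. To see this, cover $B(y,r')$ by $C(r'/r)^{\dim M}$ sets of diameter less than $r$. Each contributes at most 1 to the integral of $1/\mu B(x,r)$. Fubini's theorem gives
$$\int\frac{\mu B(x,r')}{\mu B(x,r)}\,d\mu(x)\le C(r'/r)^{\dim M},$$
and (7) with $c=\dim M$ follows from the Borel–Cantelli lemma over dyadic radii.

### 3.2 Choosing the embedding dimension

Fix integers $m,\tau\ge1$ and a Lipschitz function $h_0$ on $M$. The measurement function is $h=h_0+p$, where $p$ is a polynomial on $\mathbb R^D$ of degree at most $2m-1$. As in [3], "almost every $h$" means Lebesgue almost every $p$. The **delay map** is

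$$\phi(x)=\big(h(x),h(f^\tau x),\dots,h(f^{(m-1)\tau}x)\big).$$

Let $\mathcal R(t)$ be the preimage under $\phi$ of the dyadic grid of $\mathbb R^m$ with the same side as $\mathcal P(t)$. This is the partition available to an observer. Since $\phi$ is Lipschitz, $H(\mathcal R(t)|\mathcal P(t))=O(1)$. The reverse conditional entropy is the information lost through false neighbours. We bound it by the transversality method of [3], [4], [5].

**Theorem 1.** *If $m\ge d$, then for almost every $h$,*
$$H(\mathcal P(t)|\mathcal R(t))=o(t)\qquad(t\to\infty).\tag{8}$$

*Proof.* If $\mu$ lives on a periodic orbit, $H(\mathcal P(t))$ is bounded. Otherwise almost every $x$ is aperiodic. Fix such an $x$. Put $x_i=f^{i\tau}x$ and $y_i=f^{i\tau}y$, and consider the linear map
$$T_y:p\mapsto\big(p(y_i)-p(x_i)\big)_{0\le i<m}.$$
We claim that its $m$-th singular value is at least $c(x)|x-y|$ for all $y\in M$, with $c(x)>0$.

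For $y\ne x$, the pairs $\{x_i,y_i\}$ are the edges of a graph without cycles. If $y$ is on the two-sided $f^\tau$-orbit of $x$, they form paths. Otherwise each $x_i$ has degree one. Our polynomials take arbitrary values on any $2m$ distinct points, so $T_y$ is onto. By compactness, the claim holds outside any neighbourhood of $x$.

For $y$ near $x$, let $e_i$ be the unit vector along $y_i-x_i$, and put
$$p_i(w)=\langle e_i,w-x_i\rangle\prod_{k\ne i}\frac{|w-x_k|^2}{|x_i-x_k|^2}.$$
The coefficients are bounded independently of $y$. The matrix with columns $T_yp_i$ is $\operatorname{diag}(|y_i-x_i|)+O(|x-y|^2)$. As $f$ is bi-Lipschitz, the claim follows.

Now let $p$ be uniformly distributed in a fixed ball of polynomials, and put $r=e^{-t}$. By the claim, the probability that $y\in\mathcal R(t)(x)$ is at most $C(x)(r/|x-y|)^m$. Sum over dyadic annuli, and use (7) and $m\ge d$. For large $t$,
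$$\mathbb E_p\,\mu(\mathcal R(t)(x))\le C'(x)\sum_{0\le k\le2t}2^{-km}\mu B(x,2^kr)\le C''(x)\,t\,e^{\varepsilon t}\mu B(x,r).$$

Only the values $t\in\mathbb N\log2$ need be considered. By Markov's inequality, the Borel–Cantelli lemma and Fubini's theorem, for almost every $p$ and almost every $x$,
$$\mu(\mathcal R(t)(x))\le e^{o(t)}\mu(\mathcal P(t)(x)).$$
Uniform integrability gives $H(\mathcal P(t))-H(\mathcal R(t))\le o(t)$. Adding $H(\mathcal R(t)|\mathcal P(t))=O(1)$ gives (8). ∎

For an exact dimensional measure the threshold is sharp. If $m<d$, then $H(\mathcal R(t))\le mt+O(1)$, and (8) fails for every $h$.

## 4 Partial dimensions and the scaling of neighbours

Fix $a>\lambda_1$. For $0\le s\le a$ write

$$r=e^{-an},\qquad\mathcal Q=\mathcal P(an),\qquad\mathcal Q'_s=f^{-n}\mathcal P((a-s)n).$$

Thus $\mathcal Q$ gives the present state to accuracy $r$, and $\mathcal Q'_s$ gives the state $n$ steps later to accuracy $re^{sn}$. The partition $\mathcal Q'_s$ becomes coarser as $s$ grows.

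**Theorem 2.** *For every ergodic $\mu$, every $a>\lambda_1$ and every $s\in[0,a]$,*
$$\tfrac1n\,\iota(\mathcal Q'_s|\mathcal Q)\to F(s)\quad\text{in }L^1(\mu).$$

We first compute this information when the unstable manifold of the point is known, and then remove that knowledge.

### 4.1 Scaling along unstable manifolds

The first computation is similar to the leafwise estimates of [17].

**Lemma 1.** *If $1\le k\le u$ and $0\le s\le\lambda_k$, then $\frac1n\iota(\mathcal Q'_s|\mathcal Q\vee\xi_k)\to K_k-s\delta_k$ in $L^1$.*

*Proof.* Put $\xi=\xi_k$, $\xi'=f^{-n}\xi$ and $\mathcal Q'=\mathcal Q'_s$. Expanding $\iota(\mathcal Q\vee\mathcal Q'\vee\xi'|\xi)$ in two orders gives

$$\iota(\mathcal Q|\xi)+\iota(\mathcal Q'|\mathcal Q\vee\xi)+\iota(\xi'|\mathcal Q\vee\mathcal Q'\vee\xi)=\iota(\xi'|\xi)+\iota(\mathcal Q'|\xi')+\iota(\mathcal Q|\mathcal Q'\vee\xi').$$

By (2) and invariance, $\iota(\mathcal Q|\xi)/n\to a\delta_k$ and $\iota(\mathcal Q'|\xi')/n\to(a-s)\delta_k$ in $L^1$. The term $\iota(\xi'|\xi)$ is a Birkhoff sum of $\iota(f^{-1}\xi|\xi)$, so $\iota(\xi'|\xi)/n\to K_k$ in $L^1$. The last term on each side is non-negative. It remains to show that both have integral $o(n)$.

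For the left side, any $z\in\xi(x)\cap\mathcal Q(x)$ is joined to $x$ by a curve in $W^k(x)$ of length at most $C(x)r$. By (6), the image of this curve under $f^n$ has exponentially small length. The atom $\xi(f^nx)$ contains a ball of $W^k(f^nx)$ about $f^nx$, whose radius is positive and has a distribution independent of $n$. Hence $\xi(x)\cap\mathcal Q(x)\subset\xi'(x)$ on a set of measure tending to 1. By (4) and (E3),
$$H(\xi'|\mathcal Q\vee\xi)\le\sum_{j<n}H(f^{-j}\mathcal B_k|\mathcal Q\vee\xi)=o(n).$$

For the right side, the set where $C_\varepsilon(f^nx)\le e^{\varepsilon n}$ has measure tending to 1. On this set, (3) and $s\le\lambda_k$ show that $(\mathcal Q'\vee\xi')(x)$ lies within $\sqrt D\,e^{2\varepsilon n}r$ of $x$. By (E3), $H(\mathcal Q|\mathcal Q'\vee\xi')\le2D\varepsilon n+o(n)$, and $\varepsilon$ is arbitrary. ∎

### 4.2 Removing the unstable manifold

The next lemma is the main step. It says that once the state is known to accuracy $r$, its unstable manifold gives almost no further help in prediction. The use of itineraries comes from the counting arguments of [19], [20]. We replace the counting by a comparison of two random points in the same cell, which needs no information about dimension in the neutral directions.

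**Lemma 2.** *If $u\ge1$, then $I(\mathcal Q'_0;\xi_u|\mathcal Q)=o(n)$.*

*Proof.* Put $\xi=\xi_u$ and $\chi=\lambda_u/2$. Take charts with $\varepsilon$ so small that $4\varepsilon<\chi$ and $e^{\lambda_u-\varepsilon}-\varepsilon\ge e^\chi$.

*Step 1: cones.* For $\theta\in\{\frac12,1\}$, let $\mathcal C_\theta=\{|v^{cs}|\le\theta|v^u|\}$. If $v\in\mathcal C_\theta$, then (5) gives $|v'^u|\ge e^\chi|v|$ and $|v'^{cs}|\le\theta e^{3\varepsilon}|v|$, so $v'\in\mathcal C_\theta$. If $v\notin\mathcal C_\theta$, then $|v|\le2|v^{cs}|$, and so $|v'^{cs}|\le e^{3\varepsilon}|v^{cs}|$. Therefore the successive chart differences $v_0,\dots,v_T$ of two orbits satisfy

$$|v_j|\le e^{-\chi(T-j)}|v_T|\ \text{ if }v_j\in\mathcal C_\theta,\qquad|v_j|\le2e^{3\varepsilon j}|v_0|\ \text{ if }v_j\notin\mathcal C_\theta.\tag{9}$$

*Step 2: itineraries.* Choose $\ell_0$ and a set $\Lambda$ with $\mu(\Lambda)>1-\varepsilon$ on which both $\ell$ and the function $C_\chi$ of (3) are at most $\ell_0$. Let $\Gamma\ge1$ be a Lipschitz constant for $f$ and $f^{-1}$. Choose an integer $J\ge1$, and then $\beta>0$, such that

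$$2C_0\ell_0^2e^{(4\varepsilon-\chi)J}<1,\qquad2\beta\,\Gamma^J<e^{-\varepsilon J}/\ell_0.\tag{10}$$

We use a construction of Mañé [21]. For each $q\ge1$, cut the part of $\Lambda$ with first return time $q$ into at most $e^{Cq}$ pieces of diameter at most $\beta\ell_0^{-1}(\Gamma e^\varepsilon)^{-q}$. Together with $\Lambda^c$, these pieces form a partition. It has finite entropy because the return time is integrable. Let $\mathcal A$ be its join with $\mathcal B_u$, and put
$$T=n+\lceil an/\chi\rceil,\qquad\mathcal U=\mathcal A_0^T.$$

The definition of $K$ gives $H(\mathcal U)\le(T+1)K+o(n)$, while (4) gives $H(\mathcal U|\xi)\ge(T+1)K$. Hence

$$H(\mathcal U)-H(\mathcal U|\xi)=o(n).\tag{11}$$

Let $y\in\Lambda$ and $y'\in\mathcal U(y)$. By looking at the last visit of $y$ to $\Lambda$ up to time $j$, we get $|f^jy-f^jy'|\le\beta/\ell(f^jy)$ for $0\le j\le T$. The differences
$$v_j=\psi_{f^jy}(f^jy)-\psi_{f^jy}(f^jy')$$
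are thus defined, and $|v_j|\le1$.

If also $y'\in\mathcal Q(y)$, then (9) gives $|v_n|\le\max(r,\,2\ell_0\sqrt D\,e^{3\varepsilon n}r)$. By (E3) with $G=\Lambda$,

$$H(\mathcal Q'_0|\mathcal Q\vee\mathcal U)\le(3+a)D\varepsilon n+O(1).\tag{12}$$

*Step 3: four points.* Suppose that $x,x',y,y'\in\Lambda$ satisfy
$$\xi(x)=\xi(x'),\quad\mathcal U(y)=\mathcal U(y'),\quad\mathcal Q(x)=\mathcal Q(y),\quad\mathcal Q(x')=\mathcal Q(y').$$
We claim that $|x-x'|\le Cr$ for large $n$, with $C$ independent of $n$ and of the points.

Both $x$ and $x'$ lie within $2\beta$ of $y$. By (10), the differences $\tilde v_j=\psi_{f^jy}(f^jx)-\psi_{f^jy}(f^jx')$ are defined for $-J\le j\le0$. By (3) and (5),
$$|\tilde v_{-J}|\le C_0\ell_0^2e^{(\varepsilon-\chi)J}|\tilde v_0|.$$
If $\tilde v_0\notin\mathcal C_{1/2}$, then (9) and (10) give $|\tilde v_0|\le2e^{3\varepsilon J}|\tilde v_{-J}|<|\tilde v_0|$, which is impossible. So $\tilde v_0\in\mathcal C_{1/2}$.

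Next, $|\tilde v_0-v_0|\le\omega:=2\ell_0\sqrt D\,r$. If $v_0\in\mathcal C_1$, then (9) gives $|v_0|\le r$, so $|\tilde v_0|\le r+\omega$. Otherwise $|v_0^u|<|v_0^{cs}|$, and
$$|\tilde v_0|=|\tilde v_0^u|\le|\tilde v_0^{cs}|+2\omega\le\tfrac12|\tilde v_0|+2\omega,$$
so $|\tilde v_0|\le4\omega$. In both cases the claim follows from (5).

*Step 4: two points in one cell.* Draw $x$ from $\mu$, and then draw $y$ from $\mu$ conditioned on $\mathcal Q(x)$. Both points have law $\mu$, and they are independent given $\mathcal Q(x)$. Both lie in $\Lambda$ with probability at least $1-2\varepsilon$. On that event, Step 3 shows that $\xi(x)$ and $\mathcal U(y)$ determine $\mathcal Q(x)$ up to a bounded number of choices. By (E3),
$$H\big(\mathcal Q(x)\,|\,\xi(x),\mathcal U(y)\big)\le2aD\varepsilon n+O(1).$$
Conditional independence and the chain rule now give
$$\begin{aligned}H(\mathcal U|\mathcal Q)&=H\big(\mathcal U(y)\,|\,\mathcal Q(x),\xi(x)\big)\\&=H\big(\mathcal U(y),\mathcal Q(x)\,|\,\xi(x)\big)-H(\mathcal Q|\xi)\\&\le H(\mathcal U)-H(\mathcal Q|\xi)+2aD\varepsilon n+O(1).\end{aligned}$$

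On the other hand, $H(\mathcal U|\mathcal Q\vee\xi)\ge H(\mathcal U|\xi)-H(\mathcal Q|\xi)$. Subtracting and using (11), we obtain $I(\mathcal U;\xi|\mathcal Q)\le2aD\varepsilon n+o(n)$. By (E1) and (12),
$$I(\mathcal Q'_0;\xi|\mathcal Q)\le3(1+a)D\varepsilon n+o(n).$$
The left side does not depend on $\varepsilon$, so the lemma follows. ∎

### 4.3 Proof of the scaling law

If $u=0$, then (6) and (E3) give $H(\mathcal Q'_s|\mathcal Q)\le H(\mathcal Q'_0|\mathcal Q)=o(n)$, as required.

Let $u\ge1$. Take $\xi_0$ to be the partition into points and $\xi_{u+1}$ the trivial partition. For this proof put $K_0=0$ and $\lambda_{u+1}=0$. For $1\le k\le u+1$ define
$$\Delta_k(s)=I(\mathcal Q'_s;\xi_{k-1}|\mathcal Q\vee\xi_k)=H(\mathcal Q'_s|\mathcal Q\vee\xi_k)-H(\mathcal Q'_s|\mathcal Q\vee\xi_{k-1}).$$

For $k\le u$ and $s=\lambda_k$, Lemma 1 evaluates both terms (the second is zero if $k=1$). It gives
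$$\Delta_k(\lambda_k)/n\to(K_k-K_{k-1})-\lambda_k(\delta_k-\delta_{k-1})=0.$$
Lemma 2 gives the same conclusion for $k=u+1$. By (E1), $\Delta_k$ is non-negative and non-increasing in $s$. Hence $\Delta_k(s)=o(n)$ for all $s\ge\lambda_k$.

Given $s$, let $j$ be the number of indices $k$ with $\lambda_k>s$. Then
$$I(\mathcal Q'_s;\xi_j|\mathcal Q)=\sum_{k=j+1}^{u+1}\Delta_k(s)=o(n).$$
By (E2), $\iota(\mathcal Q'_s|\mathcal Q)/n$ has the same $L^1$ limit as $\iota(\mathcal Q'_s|\mathcal Q\vee\xi_j)/n$. This limit is $K_j-s\delta_j=F(s)$, by Lemma 1 if $j\ge1$ and trivially if $j=0$. Theorem 2 is proved. ∎

## 5 Lyapunov exponents

### 5.1 Method based on neighbour counts

Let the initial state $z$ have law $\mu$. From the scalar series $h(f^jz)$, form the delay vectors $\mathbf w_j=\phi(f^jz)$ for $0\le j<N+n$. With $r=e^{-an}$ and the maximum norm on $\mathbb R^m$, count

$$\begin{aligned}N_i&=\#\{j<N:\|\mathbf w_i-\mathbf w_j\|\le r\},\\N_i(s)&=\#\{j<N:\|\mathbf w_i-\mathbf w_j\|\le r,\ \|\mathbf w_{i+n}-\mathbf w_{j+n}\|\le re^{sn}\}.\end{aligned}$$

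The index $j=i$ is included. The estimators are

$$\hat F(s)=\frac1{nN}\sum_{i<N}\log\frac{N_i}{N_i(s)},\qquad\hat\lambda(t)=\operatorname*{arg\,min}_{0\le s\le a}\big(\hat F(s)+ts\big),\quad t>0.\tag{13}$$

The minimum exists because $\hat F$ is a non-increasing, right-continuous step function. In case of a tie, take the smallest minimizer.

**Theorem 3.** *Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism of $M$, and let $m\ge d$. For almost every $h$ the following holds. If $a>\lambda_1$ and $N=N(n)$ satisfies*
$$\liminf_{n\to\infty}\frac{\log N}n>ad+K,\tag{14}$$
*then*
$$\mathbb E\sup_{0\le s\le a}|\hat F(s)-F(s)|\to0.\tag{15}$$
*Consequently, in probability,*
$$\hat\lambda(t)\to\lambda_k\ \text{ if }\delta_{k-1}<t<\delta_k,\qquad\hat\lambda(t)\to0\ \text{ if }t>\delta_u.\tag{16}$$
*These conclusions remain true if each measurement is changed by an arbitrary error of size at most $r$.*

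Each positive exponent thus appears as a plateau of $\hat\lambda$ whose length is its partial dimension, and no other positive plateau remains in the limit. For an SRB measure the $\delta_k$ are integers. The numbers $\hat\lambda(\frac12),\hat\lambda(\frac32),\dots$ then converge to the positive exponents, repeated according to multiplicity, followed by zeros.

### 5.2 Proof of convergence

Fix $h$ satisfying (8). Put $\mathcal R=\mathcal R(an)$ and $\mathcal R'_s=f^{-n}\mathcal R((a-s)n)$.

*Step 1: from states to delay vectors.* For any two finite partitions, $\iota(\mathcal X)-\iota(\mathcal Y)=\iota(\mathcal X|\mathcal Y)-\iota(\mathcal Y|\mathcal X)$. By (8) and invariance,
$$\|\iota(\mathcal R)-\iota(\mathcal Q)\|_1=o(n),\qquad\|\iota(\mathcal R\vee\mathcal R'_s)-\iota(\mathcal Q\vee\mathcal Q'_s)\|_1=o(n).$$
Theorem 2 therefore gives

$$\iota(\mathcal R'_s|\mathcal R)/n\to F(s)\quad\text{in }L^1.\tag{17}$$

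Taking $r'$ larger than the diameter of $M$ in (7) shows that $\limsup\iota(\mathcal Q)/n\le ad$ almost everywhere. Choose $b$ strictly between the two sides of (14). Call a cell of $\mathcal R\vee\mathcal R'_0$ *typical* if its measure is at least $e^{-bn}$. There are at most $e^{bn}$ typical cells. Since $F(0)=K$, the other cells have total measure $\eta_n\to0$.

*Step 2: from counts to entropies.* Let $\nu$ be the empirical measure of $z,\dots,f^{N-1}z$. Each box used in the counts contains the grid cell of its centre and lies within two steps of that cell. Apply (E4) and Jensen's inequality in $\mathbb R^m$ and $\mathbb R^{2m}$. This gives

$$n\hat F(s)=H_\nu(\mathcal R'_s|\mathcal R)+O(1),\tag{18}$$

with a constant depending only on $m$.

With errors of size at most $r$, the same comparison holds for the cells of the perturbed vectors. The true and perturbed cells determine each other up to a bounded number of choices, so their empirical entropies differ by $O(1)$. Thus (18) still holds.

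Now put
$$Z_s=\int\iota(\mathcal R'_s|\mathcal R)\,d\nu-H_\nu(\mathcal R'_s|\mathcal R),$$
where $\iota$ still refers to $\mu$. This is the relative entropy of $\nu$ with respect to $\mu$ on $\mathcal R'_s$, conditional on $\mathcal R$. Relative entropy is non-negative and does not increase under coarsening, so $0\le Z_s\le Z_0$.

Since $\mathbb E\nu=\mu$, (17) shows that the integral divided by $n$ tends to $F(s)$ in mean. To get $\mathbb E|\hat F(s)-F(s)|\to0$ for every $s$, it is therefore enough to show $\mathbb EZ_0=o(n)$. This amounts to

$$\mathbb E\,H_\nu(\mathcal R'_0|\mathcal R)\ge nK-o(n).\tag{19}$$

We prove (19) by a coding argument of the kind used by Ornstein and Weiss [22].

*Step 3: the entropy rate.* Write $K(g,\mathcal X)$ for the entropy rate of a partition $\mathcal X$ under a map $g$. For any finite partition $\mathcal X$,
$$nK(f,\mathcal X)=K(f^n,\mathcal X_0^{n-1})\le K(f^n,\mathcal R)+H(\mathcal Q|\mathcal R)+\sum_{j<n}H(f^{-j}\mathcal X|\mathcal Q).$$

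Choose compact subsets of the cells of $\mathcal X$ whose union $S$ has measure close to 1. They are separated by some distance $\sigma>0$. By (6), the set $G_n$ of points $x$ with $\operatorname{diam}f^j\mathcal Q(x)<\sigma$ for all $j<n$ has measure tending to 1. On $G_n\cap f^{-j}S$, the cell of $\mathcal Q$ determines the cell of $f^{-j}\mathcal X$. By (E3), the sum above is $o(n)$. Using (8) and taking the supremum over $\mathcal X$, we get

$$K(f^n,\mathcal R)\ge nK-o(n).\tag{20}$$

*Step 4: coding the data.* Split the indices $0,\dots,N-1$ into residue classes modulo $n$. Consider the class of $c\in\{0,\dots,n-1\}$. Let it have $L\ge\lfloor N/n\rfloor$ members and empirical measure $\nu_c$. For $0\le l\le L$, let $Y_l$ be the cell of $\mathcal R$ containing $f^{c+ln}z$. Let $V$ be the table recording how often each pair occurs among the $(Y_l,Y_{l+1})$.

The table is specified by the counts of the typical pairs, the number of atypical occurrences, and a list of those occurrences. Hence
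$$H(V)\le(e^{bn}+1)\log(L+1)+\eta_nL\log\#(\mathcal R\vee\mathcal R'_0)=o(nL),$$
because $L\ge e^{b'n}$ for some $b'>b$ and all large $n$.

Given $V$ and $Y_0$, consider the Markov chain started at $Y_0$ whose transition probabilities are the relative frequencies in $V$. It assigns probability $\exp(-LH_{\nu_c}(\mathcal R'_0|\mathcal R))$ to every sequence with that starting cell and table. There are thus at most $\exp(LH_{\nu_c}(\mathcal R'_0|\mathcal R))$ such sequences. By stationarity,
$$L\,K(f^n,\mathcal R)\le H(Y_1,\dots,Y_L|Y_0)\le H(V)+L\,\mathbb E\,H_{\nu_c}(\mathcal R'_0|\mathcal R).$$

Together with (20), this proves (19) for $\nu_c$, uniformly in $c$. The measure $\nu$ is a convex combination of the $\nu_c$, and conditional entropy is concave in the measure. So (19) holds.

*Step 5: uniformity and the minimizers.* Both $\hat F$ and $F$ are monotone, and $F$ is continuous. Convergence in mean on arbitrarily fine finite grids in $[0,a]$ therefore gives (15).

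For $\delta_{k-1}<t<\delta_k$, the function $F(s)+ts$ has slope at most $t-\delta_k<0$ to the left of $\lambda_k$. Its slope is at least $t-\delta_{k-1}>0$ to the right. For $t>\delta_u$, its slope is at least $t-\delta_u>0$ throughout. The minimizer is unique in each case, and (16) follows from (15). ∎

### 5.3 Practical considerations

**Choice of parameters.** Only upper bounds on $d$ and $\lambda_1$ have to be known. By (2) and (7) we have $\delta_u\le d$, so $K\le d\lambda_1$ and $ad+K<2ma$. The choice $n=\lfloor\log N/(2ma)\rfloor$ therefore always satisfies (14).

**Number of data.** Condition (14) says that $N\ge r^{-(d+K/a+\varepsilon)}$ for some $\varepsilon>0$. Eckmann and Ruelle [23] argued heuristically that about $r^{-d}$ points are necessary for exponents at resolution $r$. For large $a$, our sufficient power of $1/r$ is arbitrarily close to theirs, at the price of a shorter horizon $n$ for a given $r$. We do not prove a matching lower bound.

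**Negative exponents.** Section 5.2 uses only that $\phi$ is Lipschitz and satisfies (8). It therefore applies to $f^{-1}$ with the same $\phi$. Reading the delay vectors in reverse order, with $a$ larger than the absolute value of every exponent, recovers the negative exponents of positive partial dimension.

**Exponents of partial dimension zero.** These are not recovered, whereas the result of [6], which uses the derivative of the reconstructed map, includes them. No method based on the series alone can recover them in general. Take the product of $f$ with a circle diffeomorphism having a fixed point of multiplier $e^\kappa$, and the product of $\mu$ with the point mass there. Then $\kappa$ is an exponent, but for every measurement function the series is independent of $\kappa$.

## 6 Conclusion

Lyapunov exponents can be estimated in the same embedding dimension, and from the same kind of neighbour counts, as the dimension of an invariant measure. For the non-zero exponents that carry dimension, the condition $m>\dim M$ is replaced by $m\ge d$. The estimate converges for a single series of specified length, with no assumption on $\mu$ beyond ergodicity, and a larger $m$ introduces no spurious exponents in the limit.

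The results are asymptotic and give no rate of convergence, and the estimator has not been tested numerically. Its behaviour on short series remains to be studied, as do non-invertible maps and delay differential equations.
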